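# A short proof of the stability of the ball under the volume preserving fractional mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesaroni and Novaga proved that the volume preserving fractional mean curvature flow of a nearly spherical set exists for all time and converges exponentially to a ball. We derive this theorem, and the quantitative Alexandrov inequality behind it, from one elementary estimate on the curvature. The same estimate gives the optimal rate of convergence.

## 1. Results

Let $n\ge2$ and $0<s<1$. Let $B\subset\mathbb R^n$ be the unit ball and $S=\partial B$; other radii are treated by scaling. The fractional perimeter and fractional mean curvature of a bounded $C^{1,1}$ set $E$ are
$$P(E)=\int_E\int_{E^c}\frac{dz\,dz'}{|z-z'|^{n+s}},\qquad H_E(p)=\mathrm{p.v.}\int_{\mathbb R^n}\frac{\chi_{E^c}(z)-\chi_E(z)}{|p-z|^{n+s}}\,dz .$$
The flow moves $\partial E_t$ with outer normal velocity $\bar H_{E_t}-H_{E_t}$, where $\bar H_E$ is the average of $H_E$ over $\partial E$. Put
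$$D(E)=P(E)-P(B),\qquad V(E)=\|H_E-\bar H_E\|_{L^2(\partial E)},\qquad \gamma=\frac{n+s}{n-s}\,sH_B .$$
We say that $E$ has *height* $u$ if $E=\{rx: x\in S,\ 0\le r\le 1+u(x)\}$. We write $u_b$ for the height of $B+b$. For functions on $S$, set
$$[f,g]=\int_S\int_S\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{n+s}}\,dx\,dy,\qquad \|f\|_*^2=[f,f]+\|f\|_2^2 .$$
Unless stated otherwise, constants $C$ and $O(\cdot)$ depend only on $n$, $s$ and their subscripts. Note that $\|f\|_*\le C\|f\|_{C^1}$.

**Theorem 1.** *For every $M>0$ there is $\varepsilon=\varepsilon(n,s,M)>0$ with the following property. Let $|E_0|=|B|$, and let $E_0$ have height $u_0$ with $\|u_0\|_{C^{1,1}}\le M$ and $\|u_0\|_{C^1}\le\varepsilon$. Then the flow $E_t$ exists for all $t\ge0$, is smooth for $t>0$, and has a height $u(t)$. There is $b\in\mathbb R^n$ such that*
$$0\le D(E_t)\le C\,D(E_0)\,e^{-2\gamma t},\qquad \|u(t)-u_b\|_2\le C\,D(E_0)^{1/2}e^{-\gamma t}\qquad(t\ge0),\tag{1}$$
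*and, for all $m\ge1$ and $t_0>0$,*
$$\|u(t)-u_b\|_{C^m}\le C_{m,t_0}\,D(E_0)^{1/2}e^{-\gamma t}\qquad(t\ge t_0).\tag{2}$$
*In particular $E_t-b\to B$ in $C^\infty$.*

**Theorem 2.** *There is $\varepsilon_0=\varepsilon_0(n,s)>0$ with the following property. Let $|E|=|B|$, and let $E$ have height $u\in C^{1,1}$ with $\|u\|_{C^1}\le\varepsilon\le\varepsilon_0$. Then $0\le D(E)\le C\varepsilon^2$, with $D(E)=0$ only for balls, and*
$$2\gamma D(E)\le(1+C\varepsilon)\,V(E)^2.\tag{3}$$
*If $E$ has barycenter $0$, then also $C^{-1}\|u\|_*^2\le D(E)\le C\|u\|_*^2$, and hence $\|u\|_*\le C\,V(E)$.*

Theorem 1 is the main theorem of Cesaroni and Novaga [2, Theorem 3.3], with their unspecified rates replaced by optimal ones. Their $C^m$ estimate cannot hold exactly as printed, and Section 5 shows that (2) is its sharp correct form. Theorem 2 contains their quantitative Alexandrov theorem [2, Theorem 2.2].

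### Known proofs

The proof in [2] splits the boundary integral for $H_E$ into three terms and expands them to second order. It recombines them using two tangential divergence identities, tests against both $1$ and $u$, and treats $\bar H_E$ by rescaling. It also imports the bound $D(E)\le C\|u\|_*^2$ from [7] and the nonlocal Alexandrov theorem from [1, 5].

De Gennaro, Kubin and Kubin [6] proved $\|u\|_*\le CV(E)$ independently, by the simplest earlier argument I know. They differentiate the fourfold polar integral for $P$ from [8], expand its kernel, test against $1$ and $u$, and estimate $\bar H_E-H_B$ separately. The Fuglede-type bound $D(E)\ge C^{-1}\|u\|_*^2$ is due to Figalli, Fusco, Maggi, Millot and Morini [8].

The later convergence theorem for convex sets [10] relies on [2]. Analytic semigroup methods have been used for periodic graphs [11] and for shrinking spheres under the unconstrained flow [3].

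### What is new

The simplification rests on three observations.

1. In the coordinate $w=((1+u)^n-1)/n$, the volume constraint is exactly $\int_S w=0$. Testing against $w$ therefore removes $\bar H_E$, which never has to be estimated.
2. Compare $E$ with the centered ball through the point where $H_E$ is evaluated. The resulting kernel is symmetric up to a relative error $O(|w(x)-w(y)|)$. This replaces the kernel expansions and integrations by parts.
3. The segment $\tau w$, $0\le\tau\le1$, preserves volume. Integrating the same estimate along it gives both bounds on $D(E)$. These replace the results imported from [1, 5, 7].

The passage from (3) to convergence is Simon's argument [13], as in [2]. We give it in full, and add two short steps that give the optimal rate and the optimal power of $D(E_0)$, which [2] does not obtain.

The coordinate $w$ is familiar from the stability theory of rearrangement inequalities, for example [4]. Identity (6) below is a pointwise version of the polar formulas in [6, 8].

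## 2. Preliminaries

### Quoted results

We quote a classical eigenvalue computation and short time existence. Both are also used in [2].

**(A) Eigenvalues** ([12, Lemma 6.26], [8, Section 2]). Let $\pi_k$ be the projection onto spherical harmonics of degree $k$. Then $[f,g]=\sum_k\lambda_k\int_S\pi_kf\,\pi_kg$, where
$$\lambda_0=0,\qquad \lambda_{k+1}-\lambda_k=sH_B\prod_{j=0}^{k-1}\frac{2j+n+s}{2j+n-s}.$$
Consequently the form
$$Q(f,g)=[f,g]-sH_B\int_S fg$$
has eigenvalues $\mu_k=\lambda_k-sH_B$, with $\mu_1=0$, $\mu_2=\gamma$, and $\mu_k\ge(k-1)\gamma$ for $k\ge1$.

**(B) Short time existence** (Julin and La Manna [9, Section 5]; see also [2, Theorem 3.2]). There is $\beta\in(s,1)$ such that for every small $\delta>0$ there are $\delta',T,\Lambda_k>0$ with the following property. If $u_0\in C^{1,1}$ and $\|u_0\|_{C^{1,\beta}}\le\delta'$, the flow has a unique classical solution on $[0,2T]$. Its height is continuous, is smooth for $t>0$, and satisfies
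$$\|u(t)\|_{C^{1,\beta}}\le\delta,\qquad \|u(t)\|_{C^k}\le\Lambda_k\,t^{-k!}\quad(k\ge2).$$

We also use standard Sobolev embedding and interpolation on $S$. In particular, for each $m$ and $\theta\in(0,1)$ there is $k$ such that
$$\|f\|_{C^m}\le C_{m,\theta}\,\|f\|_2^{\theta}\,\|f\|_{C^k}^{1-\theta}.\tag{4}$$

### Three elementary facts

All heights below are small in $C^1$.

**The volume coordinate.** Put $\rho=1+u$, $w=(\rho^n-1)/n$ and $H_w(x)=H_E(\rho(x)x)$. Then $|E|-|B|=\int_Sw$. The functions $u$ and $w$ have comparable size in each of the norms $\|\cdot\|_2$, $\|\cdot\|_*$ and $\|\cdot\|_{C^1}$. The area element of $\partial E$ is
$$J=\rho^{n-2}\sqrt{\rho^2+|\nabla\rho|^2}=1+O(\|w\|_{C^1}).$$
The flow reads $\partial_tw=-(H_w-\bar H_{E_t})J$, and so it preserves volume.

**Regularization.** Define $P^\eta$ and $H^\eta$ using the kernel $K_\eta(z)=(\eta+|z|^2)^{-(n+s)/2}$. If $\Pi$ is the tangent half-space to $E$ at $p$, then by symmetry
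$$H^\eta_E(p)=2\int(\chi_\Pi-\chi_E)(z)\,K_\eta(p-z)\,dz\qquad(\eta\ge0).$$
Near $p$, the set $\Pi\triangle E$ lies between two paraboloids, where $K_0(p-\cdot)$ is integrable. Hence $H^\eta_E\to H_E$ uniformly as $\eta\to0$, and the convergence is uniform over heights bounded in $C^{1,1}$.

For $\eta>0$, direct differentiation along a family $w_\tau$ gives $\frac{d}{d\tau}P^\eta=\int_SH^\eta_{w_\tau}\partial_\tau w_\tau$. Integrating in $\tau$ and letting $\eta\to0$ gives the first variation formula
$$\frac{d}{d\tau}P=\int_SH_{w_\tau}\,\partial_\tau w_\tau .\tag{5}$$

**Translations.** For small $b$, the set $E-b$ has a height $v$ with $\|v\|_{C^1}\le C(\|u\|_{C^1}+|b|)$.

Indeed, the outer normal $\nu$ is parallel to $\rho x-\nabla\rho$. Thus $\|u\|_{C^1}$ is comparable to $\max_{p\in\partial E}|\nu(p)-p|$ whenever either is small. Translation changes this maximum by at most $|b|$. While it is less than $1$ we have $p\cdot\nu(p)>0$, so each ray from the origin crosses the boundary once, transversally.

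By the implicit function theorem, $v$ is as regular as $u$, and $C^k$ bounds on $u$ give $C^k$ bounds on $v$.

## 3. The curvature estimate and Theorem 2

**Lemma.** *If $w\in C^{1,1}(S)$, $\|w\|_{C^1}\le\frac1{2n}$ and $\varphi\in C^1(S)$, then*
$$\Big|\int_S(H_w-H_B)\varphi-Q(w,\varphi)\Big|\le C\|w\|_*\big(\|w\|_{C^1}\|\varphi\|_*+\|w\|_*\|\varphi\|_\infty\big).$$

*Proof.* Write $a=\rho(x)$ and $a'=\rho(y)$. The point $ax$ lies on the boundaries of both $E$ and the ball $aB$. Subtracting their regularized curvatures and using polar coordinates gives
$$H^\eta_E(ax)-H^\eta_{aB}(ax)=2\int_SI(x,y)\,dy,\qquad I(x,y)=\int_{a'}^{a}K_\eta(ax-ry)\,r^{n-1}dr.\tag{6}$$
Since $|ax-ry|^2=(a-r)^2+ar|x-y|^2$, the substitution $r=a+\theta(a'-a)$ yields
$$I=\int_0^1\frac{(a-a')\,r^{n-1}\,d\theta}{\big(\eta+\theta^2(a-a')^2+ar|x-y|^2\big)^{(n+s)/2}} .$$

Replace the numerator by its mean, which is $w(x)-w(y)$, and replace $ar$ by $aa'$. Any two radii between $a$ and $a'$ have ratio $1+O(|w(x)-w(y)|)$. The three terms in the denominator are nonnegative, so the integrand changes only by a factor of this form. Thus
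$$I=\Big(w(x)-w(y)+O\big(|w(x)-w(y)|^2\big)\Big)\,G_\eta(x,y),$$
where
$$G_\eta(x,y)=\int_0^1\frac{d\theta}{\big(\eta+\theta^2(a-a')^2+aa'|x-y|^2\big)^{(n+s)/2}}$$
is **symmetric** in $x$ and $y$. Since $|a-a'|\le C\|w\|_{C^1}|x-y|$ and $aa'=1+O(\|w\|_\infty)$, we have
$$0\le G_\eta\le G_0=\big(1+O(\|w\|_{C^1})\big)\,|x-y|^{-n-s}.$$

Multiply (6) by $\varphi(x)$, integrate, and symmetrize the main term in $x$ and $y$. Letting $\eta\to0$, we obtain by dominated convergence
$$\int_S(H_w-\rho^{-s}H_B)\varphi=\int_S\int_S(w(x)-w(y))(\varphi(x)-\varphi(y))\,G_0\,dx\,dy+O\big([w,w]\,\|\varphi\|_\infty\big).$$
By Cauchy–Schwarz, the double integral equals $[w,\varphi]+O(\|w\|_{C^1}\|w\|_*\|\varphi\|_*)$. Substituting $\rho^{-s}=1-sw+O(w^2)$ finishes the proof. ∎

**Proof of Theorem 2.** The barycenter of $E$ is $O(\varepsilon)$, and $D$ and $V$ are translation invariant. After translating, and replacing $\varepsilon$ by $C\varepsilon$, we may assume that the barycenter is $0$. The two constraints then read
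$$\int_Sw=0,\qquad 0=\int_S\frac{\rho^{n+1}-1}{n+1}\,x\,dx=\int_S\big(w+O(w^2)\big)\,x\,dx .$$
So $\pi_0w=0$ and $\|\pi_1w\|_2\le C\varepsilon\|w\|_2$. Put $q=Q(w,w)$. By (A),
$$q\ge(1-C\varepsilon)\,\gamma\,\|w\|_2^2,\qquad\text{and hence}\qquad q\le\|w\|_*^2=q+(1+sH_B)\|w\|_2^2\le Cq.\tag{7}$$

Apply the Lemma to $\tau w$ with $\varphi=w$. By (7) and $\int_Sw=0$,
$$\int_SH_{\tau w}\,w=(1+O(\varepsilon))\,\tau q\qquad(0\le\tau\le1).\tag{8}$$
Integrating in $\tau$ and using (5), we find
$$2D(E)=(1+O(\varepsilon))\,q .$$
Thus $D(E)$ is comparable to $\|u\|_*^2$. In particular $0\le D(E)\le C\varepsilon^2$, and $D(E)=0$ only if $u=0$.

Finally take $\tau=1$ in (8). Since $\int_Sw=0$, we may subtract $\bar H_E$ from $H_w$. This gives
$$(1-C\varepsilon)\,q\le\int_S(H_w-\bar H_E)\,w\le(1+C\varepsilon)\,V(E)\,\|w\|_2\le(1+C\varepsilon)\,V(E)\sqrt{q/\gamma}.$$
Hence $\gamma q\le(1+C\varepsilon)V(E)^2$, which proves (3). ∎

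## 4. Proof of Theorem 1

Decrease $\varepsilon_0$ so that (3) gives $\gamma D\le V^2$. Fix $\delta$ in (B) so small that, whenever $\|u\|_{C^1}\le\delta$ and $|b|\le\delta$, the height of $E-b$ has $C^1$ norm at most $\varepsilon_0$. Write $D(t)=D(E_t)$ and $V(t)=V(E_t)$.

Among heights with $\|u\|_{C^1}\le\delta$, the perimeter $P$ is continuous under uniform convergence. This follows by dominated convergence from
$$P(E)=\int_{\mathbb R^n}\frac{|E\setminus(E+z)|}{|z|^{n+s}}\,dz,\qquad |E\setminus(E+z)|\le C\min(|z|,1).$$
In particular $D(t)$ is continuous at $t=0$.

### Step 1. Decay near the ball

As long as $\|u(t)\|_{C^1}\le\delta$, formula (5) and Theorem 2 give
$$D'=-V^2\le-\gamma D,\qquad\text{so}\qquad 0\le D(t)\le D(0)e^{-\gamma t}\le C\varepsilon^2e^{-\gamma t}.$$
While $D>0$ we also have
$$V\le \frac{V^2}{\sqrt{\gamma D}}=-\frac{2}{\sqrt\gamma}\,(\sqrt D)'.$$
If $D$ reaches $0$, then $D$ and $V$ vanish from that time on. In either case, for $t_1<t_2$,
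$$\|u(t_2)-u(t_1)\|_2\le C\int_{t_1}^{t_2}V\,dt\le C\sqrt{D(t_1)}.\tag{9}$$
Taking $t_1=0$ gives $\|u(t)\|_2\le C\varepsilon$.

### Step 2. Global existence and convergence

We show by induction that $\|u(jT)\|_{C^{1,\beta}}\le\delta'$ for all integers $j\ge0$. For $j=0$ this holds when $\varepsilon$ is small, because $\|u_0\|_{C^{1,\beta}}\le CM^\beta\varepsilon^{1-\beta}$.

Suppose it holds for $j\le N$, and apply (B) at each of these times. The solution then exists on $[0,(N+2)T]$, where it satisfies
$$\|u(t)\|_{C^{1,\beta}}\le\delta,\qquad\text{and}\qquad \|u(t)\|_{C^k}\le C_{k,t_0}\ \text{ for }t\ge t_0.\tag{10}$$
The constants do not depend on $N$, because each $t\ge T$ in this interval lies in $[(j+1)T,(j+2)T]$ for some $j\le N$. Step 1 and (4) now give $\|u((N+1)T)\|_{C^2}\le C\varepsilon^{1/2}$. For small $\varepsilon$ this closes the induction.

So the flow is global, and (9) and (10) hold for all time. By (9) and (4), $u(t)$ converges in every $C^m$. The limit set has volume $|B|$ and $D=0$. By Theorem 2 it is a ball $B+b$, and $|b|=\|u_b\|_\infty\le\delta$. Letting $t_2\to\infty$ in (9) gives
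$$\|u(t)-u_b\|_2\le C\sqrt{D(t)}.\tag{11}$$

Together with (4) and (10), this already proves exponential convergence in $C^\infty$. The remaining two steps only sharpen the exponents.

### Step 3. The rate

Let $v(t)$ be the height of $E_t-b$. It satisfies $\|v(t)\|_{C^1}\le\varepsilon_0$, the estimate (9), and $C^k$ bounds as in (10). Since $v(t)\to0$, we get $\|v(t)\|_2\le C\sqrt{D(t)}$.

By (4), $\|v(t)\|_{C^1}\le Ce^{-\gamma t/4}$ for $t\ge1$, and this is trivial for $t\le1$. Applying (3) to $E_t-b$ gives
$$D'\le-2\gamma\,\big(1-Ce^{-\gamma t/4}\big)\,D .$$
Integrating, and using (11), we obtain (1).

### Step 4. The power of $D(E_0)$

Let $w(t)$ now be the volume coordinate of $E_t-b$, and let $L=\sum_k\mu_k\pi_k$ be the operator associated with $Q$. The function $f=\partial_tw+Lw$ has mean zero. For $\varphi$ of mean zero,
$$\int_Sf\varphi=-\int_S(H_w-\bar H_{E_t})(J-1)\varphi-\Big(\int_S(H_w-H_B)\varphi-Q(w,\varphi)\Big).$$
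The Lemma therefore gives
$$\Big|\int_Sf\varphi\Big|\le C\,\|w\|_{C^1}\big(V+\|w\|_*\big)\|\varphi\|_{C^1}.\tag{12}$$

For the rest of this step, constants may depend on $t_0$ and on the order of differentiation. We use the Sobolev norms $\|g\|_{(j)}^2=\sum_k(1+k)^{2j}\|\pi_kg\|_2^2$, for which $\|\varphi\|_{C^1}\le C\|\varphi\|_{(n)}$.

Fix $t\ge t_0$, and put $t_1=t-t_0/2$ and $\sigma=\sqrt{D(t_1)}\le C$. On $[t_1,t]$ we have $\|w\|_2\le C\sigma$, and hence $\|w\|_{C^1}\le C\sigma^{3/4}$ by (4). Also $\int_{t_1}^tV\le C\sigma$ by (9). Duhamel's formula reads
$$w(t)=e^{-t_0L/2}w(t_1)+R,\qquad R=\int_{t_1}^te^{-(t-\tau)L}f(\tau)\,d\tau .$$

Since $\mu_k\ge(k-1)\gamma$ for $k\geq1$, the first term is at most $C\sigma$ in each Sobolev norm. As $w(t)$ is bounded in each Sobolev norm, so is $R$. Since $L\ge0$ on functions of mean zero, (12) gives $\|R\|_{(-n)}\le C\sigma^{3/2}$. By Hölder's inequality,
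$$\|R\|_{(j)}\le\|R\|_{(-n)}^{2/3}\,\|R\|_{(3j+2n)}^{1/3}\le C\sigma .$$
Thus $\|w(t)\|_{C^m}\le C\sigma$, and so by (1)
$$\|v(t)\|_{C^m}\le C\sigma\le C\,D(0)^{1/2}e^{-\gamma t}.$$

It remains to return to $u$. Put $p(x)=(1+u(x,t))x-b$. Then $|p|=1+v(p/|p|)$, while $|(1+u_b)x-b|=1$. Subtracting the squares of these identities gives
$$u-u_b=\frac{(2v+v^2)\circ(p/|p|)}{2+u+u_b-2\,b\cdot x}.$$
By (10), $\|u-u_b\|_{C^m}\le C\|v\|_{C^m}$. This proves (2). ∎

## 5. Sharpness, and the statement printed in [2]

The $C^m$ estimate in [2, Theorem 3.3] is printed with $(b\cdot x)x$ in place of $u_b$, for all $t\ge0$, and with $D(E_0)$ in place of $D(E_0)^{1/2}$. Each of our three changes is necessary.

**The limit.** The stationary solution $B+b$ has $D=0$, so the function subtracted must be $u_b$.

**Small times.** The datum $u_0$ need not be $C^2$. Moreover, for centered sets $D(E_0)^{1/2}$ is comparable to $\|u_0\|_*$, which does not control even $\|u_0\|_{C^1}$. Exponential decay in $C^1$ does hold from $t=0$, with smaller exponents, by interpolation between (1) and the $C^{1,\beta}$ bound in (10).

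**The exponents.** Take $w(0)=hY$, where $Y$ is a spherical harmonic of degree $2$ with $\|Y\|_2=1$, and let $h\downarrow0$. By uniqueness $E_t=-E_t$, so $b$ and all barycenters vanish. By Theorem 2, $D(E_0)$ is comparable to $h^2$, and $\|w(t)\|_*\le Ch$.

By (9), $\int_0^\infty V\le Ch$. Interpolation with the $C^{1,\beta}$ bound gives $\sup_t\|w(t)\|_{C^1}\to0$. Taking $\varphi=Y$ in (12) and integrating in time, we obtain, for each fixed $t$,
$$\int_Sw(t)\,Y=h\,e^{-\gamma t}+o(h).$$
Hence neither the power $\tfrac12$ nor the rate $\gamma$ in (2) can be increased.

## References

1. X. Cabré, M. M. Fall, J. Solà-Morales, T. Weth, *Curves and surfaces with constant nonlocal mean curvature: meeting Alexandrov and Delaunay*, J. Reine Angew. Math. 745 (2018).
2. A. Cesaroni, M. Novaga, *Stability of the ball under volume preserving fractional mean curvature flow*, Adv. Calc. Var.; arXiv:2204.04923. Statements and numbering refer to the arXiv version.
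3. A. Cesaroni, M. Novaga, *Stability and bifurcation of shrinking spheres for the fractional mean curvature flow*, arXiv:2611.30246.
4. M. Christ, *A sharpened Riesz–Sobolev inequality*, arXiv:1706.02007.
5. G. Ciraolo, A. Figalli, F. Maggi, M. Novaga, *Rigidity and sharp stability estimates for hypersurfaces with constant and almost-constant nonlocal mean curvature*, J. Reine Angew. Math. 741 (2018).
6. D. De Gennaro, Andrea Kubin, Anna Kubin, *Asymptotic of the discrete volume-preserving fractional mean curvature flow via a nonlocal quantitative Alexandrov theorem*, Nonlinear Anal. 228 (2023); arXiv:2204.07450.
7. A. Di Castro, M. Novaga, B. Ruffini, E. Valdinoci, *Nonlocal quantitative isoperimetric inequalities*, Calc. Var. Partial Differential Equations 54 (2015).
8. A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini, *Isoperimetry and stability properties of balls with respect to nonlocal energies*, Comm. Math. Phys. 336 (2015); arXiv:1403.0516.
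9. V. Julin, D. A. La Manna, *Short time existence of the classical solution to the fractional mean curvature flow*, Ann. Inst. H. Poincaré Anal. Non Linéaire 37 (2020), 983–1016.
10. V. Julin, D. A. La Manna, *Convergence of the volume preserving fractional mean curvature flow for convex sets*, arXiv:2307.03912.
11. B.-V. Matioc, C. Walker, *The nonlocal mean curvature flow of periodic graphs*, arXiv:2207.07474.
12. S. G. Samko, *Hypersingular Integrals and Their Applications*, Taylor & Francis, 2002.
13. L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983), 525–571.
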